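\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ch}{\mathcal H}
\newcommand{\cw}{\mathcal W}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\hh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bG}{\mathbf G}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
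\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\TV}{\operatorname{TV}}

\begin{document}

\begin{center}
{\large\textbf{Exact and optimal rates for the full discretization\\ of the rough fractional heat equation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent\textbf{Abstract:} We approximate the solution of $\partial_t\Psi=\Delta\Psi+\dot B$ on $[0,1]\times\R^d$, where $B$ is a fractional sheet with time index $H_0\le\frac12$ and arbitrary space indexes. The scheme combines finite elements with the implicit Euler method, and it is driven by the increments of $B$ itself over the same grid.

\smallskip

We determine the exact order of the error, logarithmic factors included, in every local Sobolev space of order below the regularity of $\Psi$, and for every ratio between the time and space steps. We also show that no algorithm based on the grid values of $B$ achieves a better order. For $d=1$, this settles the two questions left open by Deya and Marty, on removing the smoothing of the noise and on synchronizing the grids.}

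\section{Introduction and main results}

\subsection{Introduction}

This paper is concerned with the accuracy of fully discrete approximations of the equation
\begin{equation}\label{she}
\begin{cases}
\partial_t\Psi=\Delta\Psi+\dot B, \quad t\in[0,1],\ x\in\R^d,\\
\Psi_0=0,
\end{cases}
\end{equation}
where $\dot B=\partial_t\partial_{x_1}\cdots\partial_{x_d}B$ and $B$ is a fractional sheet with Hurst indexes
\begin{equation}\label{hurst}
0<H_0\le\tfrac12,\qquad 0<H_1\le H_2\le\dots\le H_d<1 .
\end{equation}
The ordering of the space indexes is only a labelling convention. The solution belongs locally to the Sobolev space $\ch^{-\al}$ as soon as
\[
\al>\al_0:=d-2H_0-(H_1+\dots+H_d).
\]
Note that $\al_0>-1$. Condition \eqref{hurst} covers space-time white noise in any dimension. It also covers the whole \emph{rough regime} $d=1$, $2H_0+H_1<1$, in which $\Psi_t$ is a distribution.

The discretization of the rough regime was initiated by Deya and Marty \cite{DM}. They replace $B$ with a frequency truncation $B^{\ka,n}$, take its increments on a grid of mesh $2^{-n}$, and run a Galerkin--Euler scheme with steps $(2^{-4n},2^{-2n})$ on $[-2^{n+1},2^{n+1}]$. Their main theorem gives an almost sure error $O(2^{-n\nu})$ in $\ch^{-\al}_{loc}$, under the restriction $\ka\le\al_0/5$. For $\ka=\al_0/5$, the exponent in \cite[Remark 1.5]{DM} is
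\begin{equation}\label{old}
\nu=\frac{\al_0}{5}\min(2H_0,H_1,\al-\al_0)\le\frac1{40}.
\end{equation}
They ask in \cite[Section 5.2]{DM} whether $B^{\ka,n}$ can be replaced with $B$, and whether one grid can serve for both the noise and the heat operator. We answer both questions positively, and we identify the best possible rate.

Much more is known for one-dimensional white noise. There, Gy\"ongy \cite{Gy} obtained the order $\tau^{1/4}+h^{1/2}$ for steps $(\tau,h)$, and Davie and Gaines \cite{DG} showed that it cannot be improved using grid increments (see \cite{BGJK,MGR} for other lower bounds). Developing an observation of \cite{DG}, Gerencs\'er and Singh \cite{GS} proved that for finite differences on the circle with $\tau\asymp h^2$, negative Besov norms raise the rate up to $1$, and no further for that scheme. Their work is the closest precedent for the saturation phenomenon described below. Ma and Zhu \cite{MZ} treat a spectral approximation on the two-dimensional torus. The higher rates of \cite{AGK} rest on sampling the stochastic convolution itself, which is a different kind of input. For rough fractional noises, the articles \cite{CHL,NSD,SND} deal with function-valued solutions on an interval. To our knowledge, \eqref{old} has remained the best available rate in the rough regime.

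Three difficulties stand in the way of a sharp result.

\smallskip\noindent
$(i)$ Sampling $B$ folds its high frequencies onto the low ones. For a rough noise this aliasing is not negligible: in weak norms, it is the main part of the error.

\smallskip\noindent
$(ii)$ The discretized noise is large as a function. Treating it as a deterministic source term in finite element estimates is what leads to the two grids of \cite{DM}.

\smallskip\noindent
$(iii)$ A direct application of Kolmogorov's criterion to the error loses a small power of the mesh size, and so it cannot give the exact order.

\smallskip

Our analysis goes through the following steps.

\smallskip\noindent
\textbf{(1) From test functions to norms.} We show that a spectral bound on the variance of a Gaussian field controls the supremum in time of its Sobolev norm, without loss. To this end, Kolmogorov's criterion is applied to the centered square of the norm.

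\smallskip\noindent
\textbf{(2) The scheme on the whole lattice.} We compute the Fourier transform of the scheme and estimate the noise and operator errors together. The bounded domain is then recovered by reflection.

\smallskip\noindent
\textbf{(3) Lower bounds.} We bound the conditional variance of $\Psi$ from below by pairing frequencies that the grid cannot distinguish.

\smallskip

Several of the tools are classical. Piecewise constant approximations of the noise go back at least to \cite{ANZ}, and the Fourier analysis of finite elements to \cite{SF}. Lower bounds through conditional variances are used in \cite{DG} and throughout average-case analysis \cite{Ri}. The spectral treatment of prediction from a lattice can be found in \cite{St}. The exponent $H+\frac12$ is known from the quadrature of fractional Brownian motion, see \cite{Ne,Ri}.

\subsection{Main discretization scheme}

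Fix $\tau=1/M$, $h\in(0,1]$ and $L=Nh$, where $M,N$ are positive integers. Set $t_i=i\tau$, and for $j\in\Z^d$,
\[
x_j=hj,\qquad \Phi_j(x)=\prod_{\ell=1}^d\big(1-|x_\ell/h-j_\ell|\big)_+ .
\]
Let $\delta B_{i,j}$ be $2^{-d}$ times the rectangular increment of $B$ over $[t_i,t_{i+1}]\times(x_j+[-h,h]^d)$. This is the integral of the cell-averaged noise against $\1_{[t_i,t_{i+1}]}\otimes\Phi_j$. We define $\bar\Psi_{t_i}\in\operatorname{Span}\{\Phi_j:|j|_\infty<N\}$ by $\bar\Psi_0=0$ and
\begin{equation}\label{scheme}
\br{\bar\Psi_{t_{i+1}}-\bar\Psi_{t_i},\Phi_j}+\tau\br{\nabla\bar\Psi_{t_{i+1}},\nabla\Phi_j}=\delta B_{i,j},\qquad |j|_\infty<N .
\end{equation}
Each step is a positive definite linear system. For $d=1$, the nodal values $u_i^j=\bar\Psi_{t_i}(x_j)$ satisfy $u_i^{\pm N}=0$ and
\[
\Big(\frac{2h}3+\frac{2\tau}h\Big)u_{i+1}^j+\Big(\frac h6-\frac\tau h\Big)\big(u_{i+1}^{j-1}+u_{i+1}^{j+1}\big)=\frac{2h}3u_i^j+\frac h6\big(u_i^{j-1}+u_i^{j+1}\big)+\delta B_{i,j}.
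\]

\subsection{Main convergence statements}

We write $\br\eta=(1+|\eta|^2)^{1/2}$ and $J=(1-\Delta)^{1/2}$, as well as $\|f\|_{\ch^s}=\|J^sf\|_{L^2}$ and $\|f\|_{\cw^{s,\infty}}=\|J^sf\|_{L^\infty}$.

Throughout the paper, we assume \eqref{hurst} and we fix $\al>\al_0$, $p\ge2$ and a real function $\rho\in\mathcal C_c^\infty(\R^d)$ which is not identically zero. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on these data and on auxiliary exponents, but never on $\tau,h,L$. Set
\[
\ga:=\al-\al_0,\qquad \theta_0:=1+2H_0,\qquad\theta_1:=\tfrac12+H_1 .
\]
The error will be described by the quantity
\begin{equation}\label{rate}
\varepsilon_\ga(\tau,h):=\ce_{\ga,\theta_0}(\sqrt\tau)+\ce_{\ga,\theta_1}(h),\qquad
\ce_{\ga,\theta}(\delta):=\begin{cases}\delta^\ga&\text{if }\ga<\theta,\\ \delta^\theta\sqrt{\log(2/\delta)}&\text{if }\ga=\theta,\\ \delta^\theta&\text{if }\ga>\theta.\end{cases}
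\end{equation}

\begin{theorem}\label{main}
There is a constant $C_*=C_*(d)$ such that, whenever
\begin{equation}\label{condL}
\operatorname{supp}\rho\subset\big[-\tfrac L2+1,\tfrac L2-1\big]^d\quad\text{and}\quad L\min\big(L,h^{-1},\tau^{-1/2}\big)\ge C_*\log\frac2{\tau h},
\end{equation}
one has
\begin{equation}\label{two-sided}
\E\Big[\max_{0\le i\le M}\big\|\rho\cdot(\bar\Psi_{t_i}-\Psi_{t_i})\big\|_{\ch^{-\al}}^p\Big]^{1/p}\asymp\varepsilon_\ga(\tau,h).
\end{equation}
If $\ch^{-\al}$ is replaced with $\cw^{-\al,\infty}$, the left-hand side is $\lesssim\varepsilon_{\ga'}(\tau,h)$ for every $\ga'\in(0,\ga)$.
\end{theorem}

The lower bound in \eqref{two-sided} is shared by every algorithm with the same input.

\begin{theorem}\label{lower}
$(i)$ Let $Y$ be an $\ch^{-\al}$-valued measurable function of $\{B_{t_i}(x_j):0\le i\le M,\ j\in\Z^d\}$. Then
\[
\E\big[\|\rho\cdot\Psi_1-Y\|_{\ch^{-\al}}^2\big]^{1/2}\gtrsim\varepsilon_\ga(\tau,h).
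\]
$(ii)$ Let $Y$ be an $L^2([0,1];\ch^{-\al})$-valued measurable function of $K\ge1$ fixed real variables in the Gaussian space of $B$. Then
\[
\E\Big[\int_0^1\|\rho\cdot\Psi_t-Y_t\|_{\ch^{-\al}}^2\,dt\Big]^{1/2}\gtrsim K^{-\ga/(d+2)}.
\]
The constants do not depend on $Y$, on $K$, or on the choice of the $K$ variables.
\end{theorem}

For small $\ga$, the scheme also attains the bound $(ii)$ up to a logarithmic factor, see Proposition \ref{interp}. The next two statements answer the questions of \cite{DM}.

\begin{corollary}[Synchronized grids]\label{sync}
Take $\tau=h=2^{-n}$ and $L=C\lceil\sqrt n\,\rceil$, for a large enough integer $C$, and set
\[
\nu_*:=\min\Big(\frac{\al-\al_0}2,\ H_0+\frac12,\ H_1+\frac12\Big).
\]
The variable $\sup_{n\ge1}2^{n\nu}\max_i\|\rho\cdot(\bar\Psi_{t_i}-\Psi_{t_i})\|_{\ch^{-\al}}$ is almost surely finite for every $\nu<\nu_*$, and for no $\nu>\nu_*$.
\end{corollary}

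\begin{theorem}[Removal of the smoothing]\label{twogrid}
Let $d=1$, and let $\bar\Psi^{\ka,n}$ be the scheme of \cite{DM}, recalled in Section \ref{sec:twogrid}. Let $\ka\in(0,\infty]$, where $\ka=\infty$ means that $B$ itself is used. For every $\nu<\min(\ka,\frac12)\min(\ga,2H_0)$, one has almost surely
\[
\sup_{n\ge1}\ 2^{n\nu}\max_{t\in2^{-4n}\Z\cap[0,1]}\big\|\rho\cdot(\bar\Psi^{\ka,n}_t-\Psi_t)\big\|_{\ch^{-\al}}<\infty .
\]
\end{theorem}

\begin{remark}
Take $d=1$ and $H_0=H_1=\frac14$, as in the simulations of \cite{DM}, and $\al=2$. Then \eqref{old} guarantees an error $2^{-n/80}$ with about $2^{7n}$ unknowns. The scheme of Corollary \ref{sync} has an $L^p(\Omega)$-error of exact order $2^{-3n/4}$, with about $\sqrt n\,2^{2n}$ unknowns.
\end{remark}

Section \ref{sec:def} constructs $\Psi$ and carries out step (1). Sections \ref{sec:lattice} and \ref{sec:domain} establish the upper bounds, and Section \ref{sec:lower} the lower bounds. Section \ref{sec:twogrid} contains the proof of Theorem \ref{twogrid} and some open questions.

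\section{Definition of the solution}\label{sec:def}

The sheet $B$ is the centered Gaussian field with covariance $R_{H_0}(s,t)\prod_\ell R_{H_\ell}(x_\ell,y_\ell)$, where $R_H(a,b)=\frac12(|a|^{2H}+|b|^{2H}-|a-b|^{2H})$. We use the convention $\hat f(\eta)=\int e^{-\imath x\cdot\eta}f(x)\,dx$, and we denote by $\cf_x$ the Fourier transform in space only. Set
\[
w(\eta):=\prod_{\ell=1}^d|\eta_\ell|^{1-2H_\ell},\qquad |f|_{H_0}^2:=\int_\R|\hat f(\xi)|^2|\xi|^{1-2H_0}d\xi ,
\]
and let $\hh$ be the space of functions $F\in L^2(\R^{1+d})$ such that
\begin{equation}\label{norm}
\|F\|_\hh^2:=c_H\int_{\R^d}|\cf_xF(\cdot,\eta)|_{H_0}^2\,w(\eta)\,d\eta<\infty .
\end{equation}
For a suitable $c_H>0$, the harmonizable representation of $B$ (see \cite{ST} and \cite[Section 2]{DM}) provides a linear isometry $F\mapsto\dot B(F)$ from $\hh$ into $L^2(\Omega)$. It maps real functions to real centered Gaussian variables, and the indicator of a rectangle to the corresponding increment of $B$.

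\begin{definition}
The solution of \eqref{she} is given, for $\vp\in\mathcal S(\R^d)$, by
\[
\br{\Psi_t,\vp}:=\dot B(F_t^\vp),\qquad F_t^\vp(r,\cdot):=\1_{\{0<r<t\}}\,e^{(t-r)\Delta}\vp .
\]
\end{definition}

We will check in Section \ref{sec:prelim} that $F^\vp_t\in\hh$. For $d=1$, let $P_{\ka,n}$ be the Fourier projector onto $\{|\xi|\le2^{2\ka n},|\eta|\le2^{\ka n}\}$. The smoothed solutions of \cite{DM} are the variables $\dot B(P_{\ka,n}F_t^\vp)$. By dominated convergence in \eqref{norm}, their limit is the process defined above.

The following criterion will be applied both to $\Psi$ and to the error. We write $Z_{s,t}=Z_t-Z_s$ for any time-indexed family. We call \emph{profile} a bounded nondecreasing function $\omega:[1,\infty)\to(0,\infty)$ such that $R^{-2}\omega(R)$ is nonincreasing, and we set
\[
[\omega]_\ga^2:=\int_1^\infty\omega(R)^2R^{-2\ga-1}dR .
\]

\begin{proposition}\label{crit}
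Let $T=[0,1]$ or $T=\{t_0,\dots,t_M\}$. Let $(\br{Z_t,\vp})_{t\in T,\,\vp\in\mathcal S}$ be a centered Gaussian family, linear in $\vp$ and real for real $\vp$, with $Z_0=0$. Assume that for some $\varsigma\in(0,1]$ and some profile $\omega$,
\begin{equation}\label{hyp}
\E|\br{Z_{s,t},\vp}|^2\lesssim\int_{\R^d}|\hat\vp|^2\,w\,U_{s,t},\qquad U_{s,t}(\eta):=\br\eta^{-4H_0}\big(1\wedge|t-s|\br\eta^2\big)^\varsigma\omega(\br\eta)^2 .
\end{equation}
Then $\rho Z$ has a continuous $\ch^{-\al}$-valued version, and for $0<\ga'<\ga$,
\[
\E\Big[\sup_{t\in T}\|\rho Z_t\|_{\ch^{-\al}}^p\Big]^{1/p}\lesssim[\omega]_\ga,\qquad \E\Big[\sup_{t\in T}\|\rho Z_t\|_{\cw^{-\al,\infty}}^p\Big]^{1/p}\lesssim[\omega]_{\ga'},
\]
with constants independent of $T$ and $\omega$.
\end{proposition}

The three cases in \eqref{rate} come from the following elementary computation: for $\theta>0$ and uniformly in $\delta\in(0,1]$,
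\begin{equation}\label{integrals}
\int_1^\infty(1\wedge\delta R)^{2\theta}R^{-2\ga-1}dR\ \asymp\ \delta^{2\theta}\int_1^{2/\delta}R^{2\theta-2\ga-1}dR\ \asymp\ \ce_{\ga,\theta}(\delta)^2 .
\end{equation}

\subsection{Preliminary estimates in time}\label{sec:prelim}

For $\la>0$, consider the exact and discrete kernels
\[
g^\la(u):=e^{-\la u}\1_{\{u>0\}},\qquad\bar g^\la(u):=(1+\tau\la)^{-\lceil u/\tau\rceil}\1_{\{u>0\}} .
\]
If $f$ vanishes on $(-\infty,0]$, we set $f_t(r):=f(t-r)\1_{\{r>0\}}$. In particular,
\begin{equation}\label{exact}
\cf_xF_t^\vp(\cdot,\eta)=\hat\vp(\eta)\,g_t^{|\eta|^2},\qquad\widehat{g_t^\la}(\xi)=\frac{e^{-\imath\xi t}-e^{-\la t}}{\la-\imath\xi}.
\end{equation}

\begin{lemma}\label{time}
Let $0\le s\le t\le1$, and set $v_{s,t}(\la):=\big(|t-s|\wedge(1+\la)^{-1}\big)^{2H_0}$. Then
\begin{align}
|g^\la_{s,t}|_{H_0}^2+|\bar g^\la_{s,t}|_{H_0}^2&\lesssim v_{s,t}(\la),\label{t1}\\
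|g^\la_{s,t}-g^\mu_{s,t}|_{H_0}^2&\lesssim(\mu/\la-1)^2\,v_{s,t}(\la)&&\text{if }\mu\ge\la,\label{t2}\\
|g^\la_{s,t}-\bar g^\la_{s,t}|_{H_0}^2&\lesssim(1\wedge\tau\la)^{1+2H_0}\,v_{s,t}(\la)&&\text{if }s,t\in\tau\Z.\label{t3}
\end{align}
\end{lemma}

\begin{proof}
We first claim that for an integrable function $f$ with finite total variation $\TV(f)$,
\begin{equation}\label{bv}
|f|_{H_0}^2\lesssim\|f\|_\infty\|f\|_1^{2H_0}\TV(f)^{1-2H_0}.
\end{equation}
This is clear if $H_0=\frac12$. Otherwise, Plancherel's theorem gives
\[
|f|_{H_0}^2=c\int_0^\infty\|f(\cdot+u)-f\|_2^2\,u^{2H_0-2}du\lesssim\|f\|_\infty\int_0^\infty\min\big(\|f\|_1,u\TV(f)\big)u^{2H_0-2}du,
\]
and we split the integral at $u=\|f\|_1/\TV(f)$.

Now let $f$ vanish on $(-\infty,0]$, and assume that
\begin{equation}\label{AA}
\|f\|_\infty+\la\|f\|_1\lesssim A,\qquad\|f(\cdot+t-s)-f\|_1\lesssim A|t-s|,\qquad\TV(f)\lesssim A'.
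\end{equation}
Then $\|f_{s,t}\|_\infty\lesssim A$, $\|f_{s,t}\|_1\lesssim A(|t-s|\wedge\la^{-1})$ and $\TV(f_{s,t})\lesssim A'$. Since $|t-s|\le1$, \eqref{bv} yields
\[
|f_{s,t}|_{H_0}^2\lesssim A^{1+2H_0}(A')^{1-2H_0}v_{s,t}(\la).
\]
Both $g^\la$ and $\bar g^\la$ satisfy \eqref{AA} with $A=A'=1$, which proves \eqref{t1}. Next, $(g^\la-g^\mu)(u)=\int_\la^\mu ue^{-yu}dy$ for $u>0$, and $u\mapsto ue^{-yu}$ has integral $y^{-2}$ and variation $2/(ey)$ on $\R_+$. Thus \eqref{AA} holds with $A=A'=\mu/\la-1$, which proves \eqref{t2}.

For \eqref{t3} we may assume that $z:=\tau\la\le1$, in view of \eqref{t1}. Set $f=g^\la-\bar g^\la$ and $r=(1+z)^{-1}$, so that $0\le r-e^{-z}\le z^2$ and $r\le e^{-z/2}$. For $(m-1)\tau<u\le m\tau$ with $m\ge1$,
\[
|f(u)|\le|e^{-\la u}-e^{-mz}|+|e^{-mz}-r^m|\le ze^{-\la u}+mr^{m-1}z^2\lesssim ze^{-\la u/4}.
\]
Hence $\|f\|_\infty+\la\|f\|_1\lesssim z$. Moreover, for $u>0$,
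\[
f(u+\tau)-f(u)=(e^{-z}-1)f(u)+(e^{-z}-r)\bar g^\la(u).
\]
Adding the contribution of $(-\tau,0]$, we get $\|f(\cdot+\tau)-f\|_1\lesssim z^2/\la+\tau z=2\tau z$. Since $t-s$ is a multiple of $\tau$, \eqref{AA} holds with $A=z$ and $A'=1$.
\end{proof}

By \eqref{exact} and \eqref{t1}, we have $F_t^\vp\in\hh$, and $\Psi$ satisfies \eqref{hyp} with $\omega=1$ and $\varsigma=2H_0$. Proposition \ref{crit} therefore realizes $\rho\Psi$ in $\mathcal C([0,1];\ch^{-\al})$.

\subsection{Proof of Proposition \ref{crit}}

Set $\tilde w(\zeta):=\prod_\ell\br{\zeta_\ell}^{1-2H_\ell}$. We have $\sum_\ell(2-2H_\ell)=2\al_0+4H_0$ and $(1-2H_\ell)_+<2-2H_\ell$. We can thus fix $0<\delta<\min(\varsigma,\ga-\ga')$ so small that, for all $R\ge1$ and $\zeta\in\R^d$,
\begin{equation}\label{wt}
\int_{\br\zeta\le R}\tilde w(\zeta)\,d\zeta\lesssim R^{2\al_0+4H_0},\qquad\tilde w(\zeta)\le\br\zeta^{2\al_0+4H_0-2\delta}.
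\end{equation}

\noindent\textit{Step 1: Moment estimates.} Peetre's inequality gives $U_{s,t}(\eta)\lesssim\br{\eta-\zeta}^8U_{s,t}(\zeta)$. Besides, for $H\in(0,1)$ one has $\int_\R\br{y-z}^{-3}|y|^{1-2H}dy\lesssim\br z^{1-2H}$, as is seen by separating $|y|\le1$ from $|y|>1$. Hence, for any rapidly decreasing $\chi\ge0$,
\[
\int\chi(\eta-\zeta)\,w(\eta)U_{s,t}(\eta)\,d\eta\lesssim\tilde w(\zeta)U_{s,t}(\zeta).
\]
We apply \eqref{hyp} to $\vp=\rho e^{\imath\zeta\cdot}$, and then to $\vp=\rho\psi$, for which $|\hat\vp|^2\lesssim|\hat\rho|*|\hat\psi|^2$. This yields
\begin{equation}\label{loc}
\E|\br{Z_{s,t},\rho e^{\imath\zeta\cdot}}|^2\lesssim\tilde w(\zeta)U_{s,t}(\zeta),\qquad\E|\br{Z_{s,t},\rho\psi}|^2\lesssim\int|\hat\psi|^2\,\tilde w\,U_{s,t}.
\end{equation}
The first bound controls the Fourier transform of $\rho Z_{s,t}$. Integrating it over dyadic shells with the help of \eqref{wt}, we see that $\rho Z_t$ is an $\ch^{-\al}$-valued variable, and that for $\delta'\in\{0,\delta\}$,
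\begin{equation}\label{strong}
\E\|\rho Z_{s,t}\|_{\ch^{-\al-\delta'}}^2\lesssim|t-s|^{\delta'}\sum_{m\ge1}2^{-2m\ga}\omega(2^m)^2\lesssim|t-s|^{\delta'}[\omega]_\ga^2 .
\end{equation}
The same holds with $(\al-\delta,\ga-\delta)$ in place of $(\al,\ga)$. Thus $\rho Z_t\in\ch^{-\al+\delta}$, and Kolmogorov's criterion provides a continuous version in $\ch^{-\al}$. Finally, the second bounds in \eqref{wt} and \eqref{loc} give
\begin{equation}\label{weak}
\E|\br{\rho Z_t,\psi}|^2\lesssim\sup_{R\ge1}\big(R^{-2\ga}\omega(R)^2\big)\,\|\psi\|_{\ch^{\al-\delta}}^2\lesssim[\omega]_\ga^2\,\|\psi\|_{\ch^{\al-\delta}}^2 .
\end{equation}
The gain of $\delta$ derivatives in \eqref{weak} will compensate for the loss in \eqref{strong}.

\smallskip\noindent\textit{Step 2: The supremum in time.} Set $S_t:=\|\rho Z_t\|_{\ch^{-\al}}^2-\E\|\rho Z_t\|_{\ch^{-\al}}^2$. Then
\[
S_t-S_s=\br{V,V'}-\E\br{V,V'},\qquad V:=J^{-\al-\delta}(\rho Z_{s,t}),\quad V':=J^{-\al+\delta}(\rho Z_t+\rho Z_s).
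\]
Write $V=\sum_k\mathcal N_kAe_k$ and $V'=\sum_k\mathcal N_kA'e_k$, with independent standard Gaussian variables $\mathcal N_k$ and Hilbert--Schmidt operators $A,A':\ell^2\to L^2$. By \eqref{strong} and \eqref{weak}, $\|A\|_{HS}^2\lesssim|t-s|^\delta[\omega]_\ga^2$ and $\|A'\|_{op}\lesssim[\omega]_\ga$. The variance of the quadratic form $\br{V,V'}$ is at most $2\|A^*A'\|_{HS}^2\le2\|A\|_{HS}^2\|A'\|_{op}^2$. Since moments are equivalent in the second Wiener chaos, we obtain
\[
\|S_t-S_s\|_{L^q(\Omega)}\lesssim|t-s|^{\delta/2}[\omega]_\ga^2\qquad\text{for every }q<\infty .
\]
As $S_0=0$, Kolmogorov's criterion (after linear interpolation if $T$ is finite) gives $\|\sup_t|S_t|\|_{L^q(\Omega)}\lesssim[\omega]_\ga^2$. Together with \eqref{strong} for $\delta'=0$, this is the first assertion.

\smallskip\noindent\textit{Step 3: The supremum in space.} Let $X_t:=J^{-\al}(\rho Z_t)$. We apply the second bound in \eqref{loc} to $\hat\psi(\zeta)=\br\zeta^{-\al}e^{-\imath x\cdot\zeta}$ and to differences of such functions. This is legitimate after a mollification, which is then removed. As in \eqref{strong}, we get
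\[
\E|X_t(x)-X_s(y)|^2\lesssim\big(|t-s|+|x-y|^2\big)^\delta[\omega]_{\ga-\delta}^2 ,
\]
and $[\omega]_{\ga-\delta}\le[\omega]_{\ga'}$. Kolmogorov's criterion now bounds $X$ on $T\times D$, where $D$ is a ball containing the unit neighbourhood of $\operatorname{supp}\rho$. For $x\notin D$ one has $|X_t(x)|\lesssim\|\rho Z_t\|_{\ch^{-\al}}$, because the kernel of $J^{-\al}$ has bounded derivatives of all orders outside the unit ball. \qed

\section{Space-time discretization on the whole lattice}\label{sec:lattice}

We first consider \eqref{scheme} with $j$ running over all of $\Z^d$. Set $Q:=[-\pi/h,\pi/h]^d$ and
\begin{gather*}
\fa(\eta):=\prod_\ell\frac{2+\cos h\eta_\ell}3,\qquad\mu(\eta):=\frac6{h^2}\sum_\ell\frac{1-\cos h\eta_\ell}{2+\cos h\eta_\ell},\\
\sigma(\eta):=\prod_\ell\Big(\frac{\sin(h\eta_\ell/2)}{h\eta_\ell/2}\Big)^2,\qquad q(\eta):=\prod_\ell\frac{\sin h\eta_\ell}{h\eta_\ell}.
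\end{gather*}
The symbol of a sequence $c$ on $\Z^d$ is $\sum_jc(j)e^{-\imath x_j\cdot\eta}$. The matrices $\br{\Phi_j,\Phi_{j'}}$ and $\br{\nabla\Phi_j,\nabla\Phi_{j'}}$ act by convolution, with symbols $h^d\fa$ and $h^d\fa\mu$. Therefore, for a right-hand side $f=(f_{i,j})$ of at most polynomial growth in $j$, the recursion is solved by
\begin{equation}\label{duhamel}
\mathcal U(f)_{t_n}:=\sum_j\sum_{i<n}(\bG_{n-i}*f_{i,\cdot})(j)\,\Phi_j,\qquad\bG_m(j):=\frac1{(2\pi)^d}\int_Q\frac{e^{\imath x_j\cdot\eta}\,d\eta}{\fa(\eta)(1+\tau\mu(\eta))^m}.
\end{equation}
The kernel $\bG_m$ is rapidly decreasing and even in each coordinate. We set $\widetilde\Psi:=\mathcal U(\delta B)$. The main estimate of the paper reads as follows.

\begin{proposition}\label{key}
The family $Z=\widetilde\Psi-\Psi$ satisfies \eqref{hyp} on $T=\{t_0,\dots,t_M\}$, with $\varsigma=2H_0$ and the profile
\[
\omega_{\tau,h}(R):=(1\wedge\sqrt\tau R)^{\theta_0}+(1\wedge hR)^{\theta_1}.
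\]
\end{proposition}

\subsection{Fourier representation and aliasing}

Write $\eta^k:=\eta+2\pi k/h$ for $k\in\Z^d$. By \eqref{duhamel},
\[
\br{\widetilde\Psi_{t_n},\vp}=\sum_{i<n}\sum_jc_{n-i}(j)\,\delta B_{i,j},\qquad c_m:=\bG_m*\br{\Phi_\cdot,\vp}.
\]
Thus $\br{\widetilde\Psi_t,\vp}=\dot B(\widetilde F_t^\vp)$ at grid times, where
\[
\widetilde F_t^\vp(r,\cdot):=\1_{\{0<r<t\}}\sum_jc_{\lceil(t-r)/\tau\rceil}(j)\,2^{-d}\1_{x_j+[-h,h]^d}
\]
is constant on the cells of the grid. The Fourier transforms of $\Phi_0$ and $2^{-d}\1_{[-h,h]^d}$ are $h^d\sigma$ and $h^dq$. By Poisson's formula, the sequence $\br{\Phi_j,\vp}=(\Phi_0*\vp)(x_j)$ has symbol $\sum_k\sigma(\eta^k)\hat\vp(\eta^k)$. It follows that, for all $\eta\in\R^d$,
\begin{equation}\label{repr}
\cf_x\widetilde F_t^\vp(\cdot,\eta)=\bar g_t^{\mu(\eta)}\,\frac{q(\eta)}{\fa(\eta)}\sum_{k\in\Z^d}\sigma(\eta^k)\hat\vp(\eta^k).
\end{equation}

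\begin{lemma}\label{alias}
For almost every $\eta\in Q$ and all $s<t$,
\begin{gather}
\sum_{k\ne0}q(\eta^k)^2w(\eta^k)\lesssim(h|\eta|)^{2\theta_1}w(\eta),\label{a1}\\
\sum_k\sigma(\eta^k)^2\,\frac{w(\eta)\,v_{s,t}(|\eta|^2)}{w(\eta^k)\,v_{s,t}(|\eta^k|^2)}\lesssim1 .\label{a2}
\end{gather}
\end{lemma}

\begin{proof}
Set $\beta_\ell^k:=|\eta_\ell|/|\eta_\ell^k|$. This ratio equals $1$ if $k_\ell=0$, and it is at most $h|\eta_\ell|/(\pi|k_\ell|)\le1/|k_\ell|$ otherwise. By periodicity of $|\sin|$,
\[
|q(\eta^k)|\le\prod_\ell\beta_\ell^k,\qquad\sigma(\eta^k)\le\prod_\ell(\beta_\ell^k)^2,\qquad\text{while}\quad w(\eta^k)=w(\eta)\prod_\ell(\beta_\ell^k)^{2H_\ell-1}.
\]
The sum in \eqref{a1} is therefore at most
\[
w(\eta)\sum_{k\ne0}\prod_\ell(\beta^k_\ell)^{1+2H_\ell}\le w(\eta)\Big[\prod_\ell\big(1+C(h|\eta_\ell|)^{1+2H_\ell}\big)-1\Big]\lesssim w(\eta)(h|\eta|)^{1+2H_1}.
\]
Next, $\br\eta\le\br{\eta^k}\le\br\eta/\prod_\ell\beta_\ell^k$. Since $4H_0\le2$, this gives $v_{s,t}(|\eta|^2)\le v_{s,t}(|\eta^k|^2)\prod_\ell(\beta_\ell^k)^{-2}$. The sum in \eqref{a2} is thus at most $\sum_k\prod_\ell(\beta_\ell^k)^{3-2H_\ell}$, which is bounded because $3-2H_\ell>1$.
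\end{proof}

\subsection{Proof of Proposition \ref{key}}

Fix grid times $s<t$ and write $v(\eta)=v_{s,t}(|\eta|^2)$. We have to show that
\begin{equation}\label{goal}
\|\widetilde F_{s,t}^\vp-F_{s,t}^\vp\|_\hh^2\lesssim\int_{\R^d}|\hat\vp(\eta)|^2w(\eta)v(\eta)\,\omega_{\tau,h}(\br\eta)^2d\eta .
\end{equation}
On $Q$ we have $h|\eta|\lesssim1$, and Taylor's formula gives
\begin{equation}\label{taylor}
\fa\asymp1,\qquad|q\sigma/\fa-1|\lesssim h^2|\eta|^2,\qquad\mu\asymp|\eta|^2,\qquad\big|\mu-|\eta|^2\big|\lesssim h^2|\eta|^4 .
\end{equation}
Using \eqref{exact}, \eqref{repr} and the periodicity of $\fa$ and $\mu$, we decompose $\cf_x(\widetilde F_{s,t}^\vp-F_{s,t}^\vp)=\mathbb I+\mathbb{II}+\mathbb{III}+\mathbb{IV}$. At the point $\eta^k$, with $\eta\in Q$ and $k\in\Z^d$, these terms are
\begin{align*}
\mathbb I&:=\1_{\{k=0\}}\Big[\frac{q\sigma}\fa(\eta)\,\bar g_{s,t}^{\mu(\eta)}-g_{s,t}^{|\eta|^2}\Big]\hat\vp(\eta),&
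\mathbb{II}&:=\1_{\{k\ne0\}}\,\bar g_{s,t}^{\mu(\eta)}\,\frac{q(\eta^k)}{\fa(\eta)}\,\sigma(\eta)\hat\vp(\eta),\\
\mathbb{III}&:=\bar g_{s,t}^{\mu(\eta)}\,\frac{q(\eta^k)}{\fa(\eta)}\sum_{k'\ne0}\sigma(\eta^{k'})\hat\vp(\eta^{k'}),&
\mathbb{IV}&:=-\1_{\{k\ne0\}}\,g_{s,t}^{|\eta^k|^2}\hat\vp(\eta^k).
\end{align*}

\noindent\textit{Estimate of $\mathbb I$.} The bracket is equal to
\[
(q\sigma/\fa-1)\,\bar g_{s,t}^\mu+\big(\bar g_{s,t}^\mu-g_{s,t}^\mu\big)+\big(g_{s,t}^\mu-g_{s,t}^{|\eta|^2}\big).
\]
By Lemma \ref{time} and \eqref{taylor},
\[
\int_{\R^d}|\mathbb I|_{H_0}^2w\lesssim\int_Q|\hat\vp|^2wv\,\big[(h|\eta|)^4+(1\wedge\sqrt\tau|\eta|)^{2\theta_0}\big].
\]
Since $2\theta_1\le4$, this is bounded by the right-hand side of \eqref{goal}.

\smallskip\noindent\textit{Estimate of $\mathbb{II}$.} By \eqref{t1} and \eqref{a1},
\[
\int_{\R^d}|\mathbb{II}|_{H_0}^2w\lesssim\int_Q|\hat\vp|^2v\sum_{k\ne0}q(\eta^k)^2w(\eta^k)\lesssim\int_Q|\hat\vp|^2wv\,(h|\eta|)^{2\theta_1}.
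\]

\noindent\textit{Estimate of $\mathbb{III}$ and $\mathbb{IV}$.} By \eqref{a1}, $\sum_kq(\eta^k)^2w(\eta^k)\lesssim w(\eta)$ on $Q$. Using \eqref{t1}, and then the Cauchy--Schwarz inequality together with \eqref{a2}, we get
\[
\int_{\R^d}|\mathbb{III}|_{H_0}^2w\lesssim\int_Qwv\,\Big|\sum_{k\ne0}\sigma(\eta^k)\hat\vp(\eta^k)\Big|^2\lesssim\int_Q\sum_{k\ne0}\big(|\hat\vp|^2wv\big)(\eta^k)=\int_{Q^c}|\hat\vp|^2wv .
\]
The same bound holds for $\mathbb{IV}$, by \eqref{t1}. Since $\omega_{\tau,h}(\br\eta)\ge1$ on $Q^c$, the estimate \eqref{goal} follows. \qed

\section{Restriction to a bounded domain}\label{sec:domain}

We now show that the values of the right-hand side outside $(-L,L)^d$ have a negligible effect on the support of $\rho$.

\begin{proposition}\label{far}
Let $f_{i,j}$ be centered Gaussian variables with $\E f_{i,j}^2\lesssim1$, such that $f_{i,j}=0$ for $|x_j|_\infty<L$. If \eqref{condL} holds with $C_*=C_*(d)$ large enough, then
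\[
\E\Big[\max_{i\le M}\big(\|\rho\,\mathcal U(f)_{t_i}\|_{\ch^{-\al}}+\|\rho\,\mathcal U(f)_{t_i}\|_{\cw^{-\al,\infty}}\big)^p\Big]^{1/p}\lesssim\tau .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{far}}

\ 

\noindent\textit{Step 1: Decay of the kernel.} The function $\phi(z)=6(1-\cos z)/(2+\cos z)$ is periodic, and it is holomorphic near the strip $|\operatorname{Im}z|\le1$ because $\cosh1<2$. It is real and nonnegative on $\R$. By Taylor's formula, $\operatorname{Re}\phi(y+\imath b)\ge-C_0b^2$ for $y\in\R$ and $|b|\le1$.

Let $a:=c\min(L,h^{-1},\tau^{-1/2})$, with $c\in(0,1]$ such that $16\,C_0c\le1$. Note that $a\ge c$, since $L\ge2$. In the integral defining $\bG_m(j)$, pick $\ell$ with $|j_\ell|=|j|_\infty$, and shift $\eta_\ell$ to $\eta_\ell+\imath a\operatorname{sgn}(j_\ell)$. Throughout the shift, $|\fa|\gtrsim1$ and $|1+\tau\mu|\ge1-C_0\tau a^2\ge\frac12$. The lateral contributions cancel by periodicity. For $m\le M$, we obtain
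\[
|\bG_m(j)|\lesssim h^{-d}e^{2C_0a^2-a|x_j|_\infty}.
\]
Since $2C_0a^2\le aL/8$, it follows that
\[
\sum_{|x_j|_\infty\ge L/2}|\bG_m(j)|\lesssim h^{-d}e^{-aL/8}\sum_je^{-c|x_j|_\infty/2}\lesssim h^{-2d}e^{-aL/8}.
\]

\noindent\textit{Step 2: Conclusion.} There are $O(h^{-d})$ indexes $j$ with $\rho\Phi_j\ne0$, and they all satisfy $|x_j|_\infty\le L/2$. By Step 1, the corresponding coefficients in \eqref{duhamel} are $O(\tau^{-1}h^{-2d}e^{-aL/8})$ in $L^p(\Omega)$. As $\al>-1$, both norms of $\rho\Phi_j$ are controlled by its Lipschitz norm, which is $O(h^{-1})$. Bounding the maximum over $i$ by a sum, we get a total of order $\tau^{-2}h^{-3d-1}e^{-aL/8}$. By \eqref{condL}, this is at most $\tau$ if $cC_*\ge8(3d+1)$. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{sync}}

Let $\delta B^{odd}$ be the array which coincides with $\delta B$ for $|j|_\infty<N$ and is odd under each reflection $j_\ell\mapsto\pm2N-j_\ell$. Since $\bG_m$ is even in each coordinate, the nodal values of $\mathcal U(\delta B^{odd})$ are odd under the same reflections. They thus vanish on the boundary of $[-L,L]^d$. The restriction of $\mathcal U(\delta B^{odd})$ to this cube therefore solves \eqref{scheme}, and so it is equal to $\bar\Psi$. Consequently,
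\[
\rho\,(\bar\Psi-\Psi)=\rho\,(\widetilde\Psi-\Psi)+\rho\,\mathcal U(\delta B^{odd}-\delta B).
\]
The first term is controlled by Propositions \ref{crit} and \ref{key}, and $[\omega_{\tau,h}]_\ga\asymp\varepsilon_\ga(\tau,h)$ by \eqref{integrals}, with the same relation for $\ga'$. Since $\E[\delta B_{i,j}^2]\le1$, the second term is $O(\tau)$ by Proposition \ref{far}. Finally, $\tau\lesssim\varepsilon_\ga(\tau,h)\lesssim\varepsilon_{\ga'}(\tau,h)$ because $\theta_0\le2$. This proves the upper bounds. The lower bound is Theorem \ref{lower}$(i)$, proved in the next section, with $Y=\rho\bar\Psi_1$.

In the setting of Corollary \ref{sync}, condition \eqref{condL} holds and $2^{-n\nu_*}\lesssim\varepsilon_\ga(\tau,h)\lesssim\sqrt n\,2^{-n\nu_*}$. For $\nu<\nu_*$, we conclude with the Borel--Cantelli lemma. Conversely, the supremum in the corollary is a seminorm of a Gaussian family. If it is almost surely finite, it is square integrable by Fernique's theorem, and \eqref{two-sided} forces $\nu\le\nu_*$. \qed

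\subsection{Between the grid times}

Let $I_\tau$ denote piecewise linear interpolation at the times $t_i$.

\begin{proposition}\label{interp}
If $\ga<\min(2H_0,\theta_1)$, $\tau=h^2$ and \eqref{condL} holds, then
\[
\E\Big[\sup_{t\in[0,1]}\|\rho\cdot(I_\tau\bar\Psi-\Psi)_t\|_{\ch^{-\al}}^p\Big]^{1/p}\lesssim h^\ga .
\]
\end{proposition}

One can take $L\asymp\log(2/h)^{1/2}$ here, so that the scheme uses $K\asymp h^{-d-2}\log(2/h)^{d/2}$ values of $B$. It then matches Theorem \ref{lower}$(ii)$ up to a power of $\log K$.

\begin{proof}
By Theorem \ref{main}, it suffices to treat $Z=\Psi-I_\tau\Psi$. Let $z_t:=g_t^\la-(I_\tau g_\cdot^\la)_t$. By \eqref{t1}, $|z_t|_{H_0}^2\lesssim(\tau\wedge(1+\la)^{-1})^{2H_0}$. Also $|z_{s,t}|_{H_0}^2\lesssim|t-s|^{2H_0}$, since $I_\tau$ is uniformly bounded on H\"older spaces. Pick $\theta\in(\ga,2H_0)$. A geometric mean of these bounds shows that $Z$ satisfies \eqref{hyp} with $\varsigma=2H_0-\theta$ and $\omega(R)=(1\wedge hR)^\theta$. We conclude with Proposition \ref{crit} and \eqref{integrals}.
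\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Proof of Theorem \ref{lower}$(i)$}

Let $\mathcal V\subset\hh$ be the complex linear span of the indicators of the grid cells. For $\zeta\in\R^d$, let $F^\zeta:=F_1^\vp$ with $\vp=\rho e^{\imath\zeta\cdot}$, so that $\hat\vp=\hat\rho(\cdot-\zeta)$. The conditional expectation of $\dot B(F^\zeta)$ given the grid values is its orthogonal projection onto the closure of $\dot B(\mathcal V)$. Hence
\begin{equation}\label{cond}
\E\|\rho\Psi_1-Y\|_{\ch^{-\al}}^2\gtrsim\mathcal D:=\int_{\R^d}\br\zeta^{-2\al}D(\zeta)\,d\zeta,\qquad D(\zeta):=\inf_{F\in\mathcal V}\|F^\zeta-F\|_\hh^2 .
\end{equation}
We will use three facts. First, if $F\in\mathcal V$, then $\xi\hat F(\xi,\eta)$ is $2\pi/\tau$-periodic in $\xi$, and $\eta_1\hat F(\xi,\eta)$ is $2\pi/h$-periodic in $\eta_1$. Second, in any normed space,
\begin{equation}\label{pair}
|A-P|^2+|A'-P|^2\ge\tfrac12|A-A'|^2 .
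\end{equation}
Third, $\int_{|z|\le1}|\hat\rho(z)|^2dz>0$, because $\hat\rho$ is a nonzero entire function.

\smallskip\noindent\textit{Step 1: The time step.} Let $\la=|\eta|^2\in[1,4/\tau]$, $\xi\in[0,\la]$ and $\xi'=\xi+2\pi/\tau$. The ranges of $\xi$ and $\xi'$ are disjoint subsets of $[0,4\pi/\tau]$, where $\xi^{1-2H_0}\gtrsim\tau^{\theta_0}\xi^2$. We keep only these frequencies in the norm \eqref{norm}, and we apply \eqref{pair} with $P=\xi\hat F(\xi,\eta)$. This gives
\[
D(\zeta)\gtrsim\tau^{\theta_0}\int_{1\le|\eta|^2\le4/\tau}d\eta\,w(\eta)|\hat\rho(\eta-\zeta)|^2\int_0^\la d\xi\,\big|\xi\,\widehat{g_1^\la}(\xi)-\xi'\widehat{g_1^\la}(\xi')\big|^2 .
\]
Since $1/\tau$ is an integer, $e^{-\imath\xi'}=e^{-\imath\xi}$, and \eqref{exact} yields
\[
\big|\xi\,\widehat{g_1^\la}(\xi)-\xi'\widehat{g_1^\la}(\xi')\big|=|e^{-\imath\xi}-e^{-\la}|\cdot\frac\la{|\la-\imath\xi|}\cdot\frac{2\pi/\tau}{|\la-\imath\xi'|}\gtrsim1 .
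\]
We insert this into \eqref{cond} and restrict the integration to $|\zeta-\eta|\le1$. Passing to polar coordinates and using \eqref{integrals}, we obtain
\[
\mathcal D\gtrsim\tau^{\theta_0}\int_{1\le|\eta|\le2/\sqrt\tau}|\eta|^{2-2\al}w(\eta)\,d\eta\asymp\tau^{\theta_0}\int_1^{2/\sqrt\tau}R^{2\theta_0-2\ga-1}dR\asymp\ce_{\ga,\theta_0}(\sqrt\tau)^2 .
\]

\noindent\textit{Step 2: The space step.} Dividing $h$ by a fixed integer enlarges $\mathcal V$, and it changes $\ce_{\ga,\theta_1}(h)$ by a bounded factor. We may thus assume that $h$ is smaller than any given constant. Set
\[
\Gamma:=\{1\le|\eta|\le2/h,\ \eta_1\ge|\eta|/2\},\qquad\eta':=\eta+(2\pi/h,0,\dots,0),\qquad w^\perp(\eta):=\prod_{\ell\ge2}|\eta_\ell|^{1-2H_\ell}.
\]
Pairing $\eta\in\Gamma$ with $\eta'$ as in Step 1, we get
\[
D(\zeta)\gtrsim h^{2\theta_1}\int_\Gamma w^\perp(\eta)\Lambda(\eta,\zeta)\,d\eta,\qquad\Lambda(\eta,\zeta):=\big|\eta_1\hat\rho(\eta-\zeta)g_1^{|\eta|^2}-\eta_1'\hat\rho(\eta'-\zeta)g_1^{|\eta'|^2}\big|_{H_0}^2 .
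\]
For $\la\ge1$, \eqref{exact} gives $|g_1^\la|_{H_0}^2\gtrsim\int_\R|\xi|^{1-2H_0}(\la^2+\xi^2)^{-1}d\xi\asymp\la^{-2H_0}$. On the other hand, $|g_1^{|\eta'|^2}|_{H_0}\lesssim1$ and $\eta_1'\lesssim h^{-1}$, while $|\hat\rho(\eta'-\zeta)|\lesssim h^2$ for $|\zeta-\eta|\le1$. Since $|\eta|^{2-4H_0}\ge1$ on $\Gamma$, we deduce that for small $h$,
\[
\int_{|\zeta-\eta|\le1}\Lambda(\eta,\zeta)\,d\zeta\ge c|\eta|^{2-4H_0}-Ch^2\gtrsim|\eta|^{2-4H_0}.
\]
Consequently,
\[
\mathcal D\gtrsim h^{2\theta_1}\int_\Gamma|\eta|^{2-4H_0-2\al}w^\perp(\eta)\,d\eta\asymp h^{2\theta_1}\int_1^{2/h}R^{2\theta_1-2\ga-1}dR\asymp\ce_{\ga,\theta_1}(h)^2 .
\]
The two steps together prove $(i)$. \qed

\subsection{Proof of Theorem \ref{lower}$(ii)$}

Fix a closed cube $D$ on which $\rho$ does not vanish. Let $b_0\ge0$ be a nonzero smooth even function supported in $[-\frac18,\frac18]$, and set $b=b_0'$. Then $\hat b$ does not vanish on $[\pi,3\pi]$. Let $\delta=cK^{-1/(d+2)}$, and consider the real functions
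\[
f(t,x)=\delta^{-\frac{d+2}2}\sum_{i,j}y_{i,j}\,b(t/\delta^2-i)\prod_\ell b(x_\ell/\delta-j_\ell),
\]
where the sum runs over the terms supported in $(0,1)\times D$. For $c$ small enough, they form a space of dimension at least $2K$. Restricting \eqref{norm} to $(\delta^2\xi,\delta\eta)\in[\pi,3\pi]^{1+d}$ and using Parseval's identity for Fourier series, we get
\[
\|f\|_\hh^2\gtrsim\delta^{-2(1-2H_0)-\sum_\ell(1-2H_\ell)}\|y\|_{\ell^2}^2=\delta^{d-2-2\al_0}\|y\|_{\ell^2}^2 .
\]

Set $\chi:=-\rho^{-1}(\partial_t+\Delta)f$. As the terms of $f$ have disjoint supports, $\|(\partial_t+\Delta)f\|_{L^2\ch^m}\lesssim\delta^{-2-m}\|y\|_{\ell^2}$ for every integer $m\ge0$. This also holds for $m=-1$, because $b$ is the derivative of $b_0$. By interpolation, and since $\rho^{-1}$ is smooth near $D$, we obtain $\|\chi\|_{L^2\ch^\al}\lesssim\delta^{-2-\al}\|y\|_{\ell^2}$. Moreover $\int_r^1e^{(t-r)\Delta}(\rho\chi_t)\,dt=f_r$. Thus the map $f\mapsto\chi$ is injective, and
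\[
X(\chi):=\int_0^1\br{\rho\Psi_t,\chi_t}\,dt=\dot B(f),\qquad\E X(\chi)^2\gtrsim\delta^{d+2+2\ga}\|\chi\|_{L^2\ch^\al}^2 .
\]

The functions $\chi$ for which $X(\chi)$ is uncorrelated with the $K$ given variables form a subspace of dimension at least $K$. Pick $\chi_1,\dots,\chi_K$ in this subspace, orthonormal in $L^2\ch^\al$. Each $X(\chi_k)$ is centered and independent of $Y$. By Bessel's inequality,
\[
\E\|\rho\Psi-Y\|_{L^2\ch^{-\al}}^2\ge\sum_{k=1}^K\E X(\chi_k)^2\gtrsim K\delta^{d+2+2\ga}\asymp K^{-2\ga/(d+2)},
\]
which proves $(ii)$. \qed

\section{The two-grid scheme and possible extensions}\label{sec:twogrid}

\subsection{Proof of Theorem \ref{twogrid}}

Let $d=1$. We call \emph{coarse} the grid with steps $(2^{-n},2^{-n})$, and \emph{fine} the grid $(t_i',x_j')$ with steps $(2^{-4n},2^{-2n})$. Let $\Pi$ be the operator of averaging over the coarse cells. Write $P=P_{\ka,n}$, with $P=\mathrm{Id}$ if $\ka=\infty$. The process $\bar\Psi^{\ka,n}$ of \cite[Section 1.2]{DM} is the solution of \eqref{scheme} on the fine grid, with $L=2^{n+1}$ and right-hand side
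\[
f_{i,j}:=\dot B\Big(P\,\Pi\big[\tfrac12\1_{[t_i',t_{i+1}']\times[x_{j-1}',x_{j+1}']}\big]\Big).
\]

\noindent\textit{Step 1: $\Pi$ is bounded on $\hh$, uniformly in $n$.} It suffices to treat one variable at a time, with weight $|\xi|^{1-2H}$ and mesh $h$. Let $m(\xi)=(1-e^{-\imath h\xi})/(\imath h\xi)$. By Poisson's formula, for $|\xi|\le\pi/h$,
\[
\widehat{\Pi u}(\xi^k)=m(\xi^k)\sum_{k'}\overline{m(\xi^{k'})}\,\hat u(\xi^{k'}),\qquad|m(\xi^k)|\le\beta^k:=\frac{|\xi|}{|\xi^k|}\le1\wedge\frac1{|k|}.
\]
By the Cauchy--Schwarz inequality, the squared operator norm is at most
\[
\sup_\xi\Big(\sum_k(\beta^k)^{1+2H}\Big)\Big(\sum_k(\beta^k)^{3-2H}\Big)\lesssim1 .
\]

In particular, $\E f_{i,j}^2\lesssim1$. We can then use the reflection argument of Section \ref{sec:domain}, and Proposition \ref{far} on the fine grid with $2^n$ in place of $L$. For large $n$, this allows us to replace $\bar\Psi^{\ka,n}$ with $\mathcal U(f)$, at a cost $O(2^{-4n})$ in $L^p(\Omega)$. The argument is unchanged if the noise is set to zero outside $[-2^n,2^n]$, as in \cite[Section 3]{DM}.

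\smallskip\noindent\textit{Step 2: A moment estimate.} Let $t$ be a fine grid time, and let $s\le t$ be the last coarse one. Denote by $\widetilde F$ and $\widetilde F'$ the functions in \eqref{repr} for the coarse and fine grids, omitting $\vp$. Then $\br{\mathcal U(f)_t,\vp}=\dot B(P\Pi\widetilde F_t')$. Since $\Pi\widetilde F_s=\widetilde F_s$,
\[
P\Pi\widetilde F_t'-F_t=P\Pi(\widetilde F_t'-F_t)+P(\Pi-1)(F_s-\widetilde F_s)+P(\Pi-1)F_{s,t}+(P-1)F_t .
\]
Set $\delta:=2^{-n\min(\ka,1/2)}$. We claim that the squared $\hh$-norm of each of the four terms is
\[
\lesssim\int_\R|\hat\vp(\eta)|^2w(\eta)\br\eta^{-4H_0}\big(1\wedge\delta\br\eta\big)^{4H_0}d\eta .
\]
For the first two terms, this follows from Step 1 and Proposition \ref{key}. Indeed, $(1\wedge hR)^{\theta_1}\le(1\wedge\sqrt hR)^{2\theta_1}$ for $R\ge1$, so that $\omega_{\tau,h}(R)\le2(1\wedge2^{-n/2}R)^{2H_0}$ whenever $\tau,h\le2^{-n}$. For the third term, it follows from Step 1 and \eqref{t1}. For the last term, \eqref{t1} covers the region $\delta\br\eta\ge1$. Elsewhere we have $|\eta|\le2^{\ka n}$, so only the frequencies $|\xi|\ge2^{2\ka n}$ contribute. Since $|\widehat{g_t^\la}(\xi)|\le2/|\xi|$, their contribution to the integral in $\xi$ is $O(\delta^{4H_0})$. This proves the claim.

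The computation leading to \eqref{strong}, carried out at the fixed time $t$, now gives
\[
\E\|\rho\,(\mathcal U(f)_t-\Psi_t)\|_{\ch^{-\al}}^2\lesssim\ce_{\ga,2H_0}(\delta)^2 .
\]

\noindent\textit{Step 3: Conclusion.} By the equivalence of Gaussian moments, the maximum of these norms over the fine grid times is $O\big(2^{4n/p}\sqrt n\,\delta^{\min(\ga,2H_0)}\big)$ in $L^p(\Omega)$. It remains to take $p$ large and to apply the Borel--Cantelli lemma. \qed

\subsection{Open issues}

\ 

\noindent\textit{Smoother noise in time.} We have not treated the case $H_0>\frac12$, which does not occur in the rough regime for $d=1$. The order $\tau^{H_0+1/2}$ would then exceed the consistency order of the Euler method, and we expect that a second-order method is needed to reach it.

\smallskip\noindent\textit{Other sampling sets.} Among algorithms based on arbitrary linear measurements, optimality is only proved here for $\ga<\min(2H_0,\theta_1)$, and up to a logarithm. For larger $\ga$, non-uniform sampling sets might be more efficient than a regular grid.

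\smallskip\noindent\textit{Nonlinear equations.} It would be natural to combine Proposition \ref{key} with a renormalization of the powers of $\bar\Psi$, in order to discretize singular equations driven by $\dot B$.

\end{document}
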